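# A short proof that the polygraphic homology of a category is the homology of its nerve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guetta proved that the canonical map from the homology of the nerve of a small category to its polygraphic homology is an isomorphism. We give an elementary proof. It consists of one adjunction, one finite induction, and the uniqueness of projective resolutions. It also works with arbitrary coefficients.

## 1. Introduction

All ω-categories are small and strict. We write $N$ for Street's nerve, $\kappa$ for normalized chains, $\lambda$ for abelianization, and $\varepsilon_X:\kappa NX\to\lambda X$ for the canonical chain map. Definitions are recalled in §2.

**Theorem.** *Let $A$ be a small category and $p:P\to A$ a polygraphic resolution. Then $Np$ has a section, and for every section $\sigma$ the composite*
$$\kappa NA\xrightarrow{\ \kappa\sigma\ }\kappa NP\xrightarrow{\ \varepsilon_P\ }\lambda P$$
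*is a chain homotopy equivalence. Consequently the canonical comparison map $\chi_A:\kappa NA\to\mathbb H^{\mathrm{pol}}(A)$, which is natural in $A$, is an isomorphism in $\mathrm{Ho}(\mathbf{Ch}_{\ge0})$.*

**Previous results.** Métayer [Me] defined polygraphic homology. Lafont and Métayer [LM] identified it with classical homology for monoids, without treating the comparison map. Guetta [G1, Theorem 8.3] proved that $\chi_A$ is invertible for every small category, and gave an expanded account in [G3]. Guetta and Maltsiniotis [GM] extended this to coefficients in a local system. These last three works all use the folk model structure of [LMW].

**What is new.** The invertibility of $\chi_A$ is Guetta's theorem, and our contribution is the proof. We keep the idea, from [LM] and [G1], of unfolding $P$ into slices $P/a$. Each substantial input of [G1] is replaced by a short argument, given here in full.

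| Step | In [G1] | Here |
|---|---|---|
| The slices are cofibrant | Discrete Conduché ω-functors lift bases, the subject of a separate paper [G2] | An adjunction (§3) |
| The slices are acyclic | Oplax transformations, the Gray tensor product, and its compatibility with cofibrations | A finite induction (§4) |
| The canonical map is invertible | Homotopy colimits, and theorems of Thomason, Gagna and Ara–Maltsiniotis | Uniqueness of projective resolutions (§5) |

About the orientals we quote only the basic facts needed to define the comparison map. The folk model structure appears only when we unwind Guetta's definition of $\chi_A$.

**Borrowed ideas.** The adjunction of §3 is classical for ordinary categories [Ma, §3.1]. The functors $E_n$ of §4 are finite-stage variants of Warren's Grothendieck construction [Wa, §4.1] and of lax slices (see [BG]), which those sources define by explicit cell formulas. Recursion through hom-objects is familiar from the cylinders of [LMW], and the lifting of homotopies to free ω-categories goes back to [Me]. We use no result from these sources.

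## 2. Definitions

### Resolutions

We view an ω-category $X$ as a category enriched in $(\omega\mathbf{Cat},\times)$, with homs $X(x,y)$. Sets and categories are ω-categories whose higher cells are identities. In formulas, an object also stands for its iterated identity cells. We write $t_0\xi$ for the $0$-target of a cell $\xi$, with $t_0x=x$ for an object.

An ω-functor $h$ is a *trivial fibration* if it is surjective on objects and, for parallel $n$-cells $\xi,\xi'$, every $(n+1)$-cell $h\xi\to h\xi'$ is the image of a cell $\xi\to\xi'$. Any two objects count as parallel. Thus:

> $h$ is a trivial fibration if and only if it is surjective on objects and is a trivial fibration on each hom.

Products, coproducts and pullbacks of trivial fibrations are trivial fibrations, directly from the definition. We call $X$ *contractible* if $X\to1$ is a trivial fibration. (The word has a different meaning in [G1].) A contractible ω-category is nonempty and has contractible homs.

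An ω-category is *free* if it is built from $\varnothing$ by freely adjoining cells, dimension by dimension. It is *cofibrant* if maps out of it lift through trivial fibrations. A free ω-category is cofibrant: lift its generators in order of dimension. A *polygraphic resolution* is a trivial fibration $P\to A$ with $P$ free.

### Chains and cochains

The abelian group $\lambda_nX$ is generated by the $n$-cells of $X$, subject to $[\eta*_k\xi]=[\eta]+[\xi]$ for $k<n$. The differential $\partial$ is target minus source. The augmentation $\lambda_0X\to\mathbb Z$ sends each object to $1$.

For an abelian group object $H$ in $\omega\mathbf{Cat}$, let $BH$ be the ω-category with one object, hom $H$, and composition $+$. It is again an abelian group object. For an abelian group $G$, let $\widetilde G$ be the category with object set $G$ and exactly one arrow $u\to v$ for all $u,v$. Define the homomorphism
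$$d:\widetilde G\to BG,\qquad (u\to v)\mapsto u-v .$$

The ω-category $B^n\widetilde G$ has one cell in each dimension below $n$. Its $n$-cells are the elements of $G$, composed by addition. In each higher dimension it has exactly one cell with any given $n$-source and $n$-target. So an ω-functor $X\to B^n\widetilde G$ is just a function on $n$-cells that turns composites into sums. (Such a function kills identities, since they are idempotent.) That is,
$$\mathrm{Hom}(\lambda_nX,G)=\mathrm{Hom}(X,B^n\widetilde G).\tag{1}$$
Under (1), a cochain $b$ lands in $B^nG\subset B^n\widetilde G$ exactly when $b\partial=0$. For any $b$, the composite $B^nd\circ b:X\to B^{n+1}G$ is the cochain $-b\partial$.

### The comparison map

The nerve is $(NX)_n=\mathrm{Hom}(\mathcal O_n,X)$, where $\mathcal O_\bullet$ is the cosimplicial object of orientals. On categories it is the usual nerve. We use two standard facts [Str, Ste].

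* $\mathcal O_n$ is free, with one $k$-generator for each increasing injection $[k]\to[n]$, namely the image of the top generator of $\mathcal O_k$.
* This identifies $\lambda\mathcal O_n$ with $\kappa\Delta^n$, naturally in $[n]$.

By the second fact there is a natural chain map $\varepsilon_X:\kappa NX\to\lambda X$ sending a simplex $\mathcal O_n\to X$ to the class of the image of the top generator.

Let $|-|$ be the left adjoint of $N$. Then $|K|$ is free on the nondegenerate simplices of $K$, by induction on skeleta. Indeed, if this holds in dimensions below $n$, the first fact identifies $|\partial\Delta^n|$ with the $(n-1)$-skeleton of $\mathcal O_n$. So attaching an $n$-simplex freely adjoins an $n$-cell.

Hence the counit $|NA|\to A$ lifts through any polygraphic resolution $p:P\to A$. The transpose of a lift is a section $\sigma$ of $Np$.

In [G1], $\mathbb H^{\mathrm{pol}}$ is the left derived functor of $\lambda$, and $\chi$ is the natural transformation whose composite with $\mathbb H^{\mathrm{pol}}\to\lambda$ is $\varepsilon$. The resolution $p$ identifies $\mathbb H^{\mathrm{pol}}(A)$ with $\lambda P$, and naturality at $p$ reads $\chi_A\circ\kappa Np=\varepsilon_P$. Thus, for any section $\sigma$,
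$$\chi_A=\varepsilon_P\circ\kappa\sigma\quad\text{in }\mathrm{Ho}(\mathbf{Ch}_{\geq0}).$$
It remains to prove that $\varepsilon_P\circ\kappa\sigma$ is a chain homotopy equivalence.

## 3. Projectivity

Let $p:P\to A$ be an ω-functor to a category, and put $P/a=P\times_A(A/a)$. A cell of $P/a$ is a pair $(\xi,q)$, where $\xi$ is a cell of $P$ and $q:p(t_0\xi)\to a$. Postcomposition on $q$ gives a diagram $P/{-}:A\to\omega\mathbf{Cat}$.

Each $P(x,y)$ is the disjoint union of its fibres $P(x,y)_f$ over the arrows $f:px\to py$, and
$$(P/a)\big((x,q),(y,r)\big)=\coprod_{f\,:\;rf=q}P(x,y)_f.\tag{2}$$

**Lemma 1.** *The projections induce $\operatorname{colim}_a\lambda(P/a)\cong\lambda P$. If $P$ is cofibrant, then each $P/a$ is cofibrant and each $\lambda_n(P/{-})$ is a projective object of $\mathbf{Ab}^A$.*

*Proof.* For a diagram $Y:A\to\omega\mathbf{Cat}$, let $\int Y\to A$ be its usual Grothendieck construction. Its objects are the pairs $(a,u)$ with $u$ an object of $Y_a$. Its homs and composition are
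$$({\textstyle\int} Y)\big((a,u),(b,v)\big)=\coprod_{f:a\to b}Y_b(fu,v),\qquad (g,\beta)(f,\alpha)=(gf,\ \beta\circ g\alpha).$$
We claim that, naturally in $Y$,
$$\mathrm{Hom}(P/{-},Y)=\mathrm{Hom}_{/A}(P,{\textstyle\int} Y).\tag{3}$$

A family of maps on cells $\varphi_a:P/a\to Y_a$ is natural in $a$ exactly when $\varphi_a(\xi,q)=q\,\psi(\xi)$, where $\psi(\xi)=\varphi(\xi,1)$. By (2), the $\varphi_a$ are then ω-functors exactly when $\psi$ restricts to ω-functors $P(x,y)_f\to Y_{py}(f\psi x,\psi y)$ and satisfies
$$\psi(1_x)=1_{\psi x},\qquad \psi(\eta\xi)=\psi(\eta)\circ g\psi(\xi)\quad\text{for }\xi\in P(x,y),\ \eta\in P(y,z)_g .$$
These conditions say that $(p,\psi)$ is an ω-functor $P\to\int Y$. This proves (3).

For constant $Y$ we have $\int Y=A\times Y$, so (3) gives $\operatorname{colim}_aP/a=P$. By (1), $\lambda$ preserves colimits. This proves the first assertion.

If $Y\to Y'$ is an objectwise trivial fibration, then $\int Y\to\int Y'$ is surjective on objects and is a coproduct of trivial fibrations on each hom. So it is a trivial fibration. If $P$ is cofibrant, (3) therefore shows that maps out of $P/{-}$ lift through objectwise trivial fibrations. We apply this twice.

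* By Yoneda's lemma, ω-functors $P/a\to Z$ correspond to maps from $P/{-}$ to the diagram $b\mapsto\prod_{A(b,a)}Z$. A trivial fibration $Z\to Z'$ induces an objectwise trivial fibration of these diagrams. So $P/a$ is cofibrant.
* By (1), maps $\lambda_n(P/{-})\to M$ in $\mathbf{Ab}^A$ correspond to maps $P/{-}\to B^n\widetilde M$. An epimorphism $M\to M'$ induces an objectwise trivial fibration $B^n\widetilde M\to B^n\widetilde{M'}$. So $\lambda_n(P/{-})$ is projective. ∎

## 4. Acyclicity

**Lemma 2.** *Let $Q$ be a cofibrant ω-category with an object $z$ such that every $Q(x,z)$ is contractible. Then the augmentation $\lambda Q\to\mathbb Z$ is a quasi-isomorphism.*

The idea is visible in degree one. Choose arrows $u_x:x\to z$. For each $f:x\to y$ there is a 2-cell $u_yf\to u_x$. So every 1-cocycle $c$ satisfies $c(f)=c(u_x)-c(u_y)$ and is a coboundary. In higher degrees we repeat this inside the homs. To make the repetition an induction, we replace $Q(-,z)$ by an arbitrary module.

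*Proof.* A *module* $(X,F)$ consists of an ω-category $X$, an ω-category $F_x$ for each object $x$, and an associative unital action by ω-functors
$$F_y\times X(x,y)\to F_x,\qquad (v,f)\mapsto vf .$$
An example is the representable module $(X,X(-,z))$. A morphism $(X,F)\to(X',F')$ consists of ω-functors $h:X\to X'$ and $F_x\to F'_{hx}$ that respect the actions. Modules form a category $\mathbf{Mod}$, in which products are computed componentwise.

Below, juxtaposition denotes composition in $X$ and the action. The symbol $\circ$ denotes $0$-composition inside $F_x$ or inside $X(x,y)$.

**Step 1. A module $(X,F)$ determines a category $D(X,F)$ enriched in $\mathbf{Mod}$.**

Its objects are the pairs $(x,u)$ with $u$ an object of $F_x$. The hom from $(x,u)$ to $(y,v)$ is the module
$$\big(X(x,y),\,F^{u,v}\big),\qquad F^{u,v}_f=F_x(vf,u),\qquad\text{with action }\ \alpha\cdot\theta=\alpha\circ v\theta .$$
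This is the representable module $F_x(-,u)$, restricted along the ω-functor $v(-):X(x,y)\to F_x$.

Composition is that of $X$ on first components. On second components it is the ω-functor
$$F_y(wg,v)\times F_x(vf,u)\to F_x(wgf,u),\qquad \beta\bullet\alpha=\alpha\circ\beta f .$$
We check that this respects the actions. Let $\eta$ be a cell in the hom from $g'$ to $g$, and $\theta$ a cell in the hom from $f'$ to $f$, both of the same dimension as $\alpha$ and $\beta$. Since the action of $X$ on $F$ preserves $\circ$,
$$
\begin{aligned}
(\beta\cdot\eta)\bullet(\alpha\cdot\theta)
&=\alpha\circ v\theta\circ(\beta\circ w\eta)f'\\
&=\alpha\circ(\beta\circ w\eta)\theta\\
&=\alpha\circ\beta f\circ w\eta\theta\\
&=(\beta\bullet\alpha)\cdot(\eta\theta).
\end{aligned}
$$
Composition is associative, because both bracketings of $\gamma\bullet\beta\bullet\alpha$ equal $\alpha\circ\beta f\circ\gamma gf$. The identity of $(x,u)$ is $(1_x,1_u)$. The formulas show that $D$ is functorial and preserves finite products.

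**Step 2. Iteration.**

We define functors $E_n:\mathbf{Mod}\to\omega\mathbf{Cat}$ preserving finite products, with natural maps $\pi:E_n(X,F)\to X$.

Put $E_0(X,F)=X$ and $\pi=\mathrm{id}$. Obtain $E_{n+1}(X,F)$ by applying $E_n$ to the homs, compositions and identities of $D(X,F)$. Thus its objects are the pairs $(x,u)$, and
$$E_{n+1}(X,F)\big((x,u),(y,v)\big)=E_n\big(X(x,y),F^{u,v}\big).$$
Since $E_n$ preserves finite products, this is a category enriched in $\omega\mathbf{Cat}$, that is, an ω-category. The functor $E_{n+1}$ again preserves finite products. The new $\pi$ is $(x,u)\mapsto x$ on objects and the previous $\pi$ on homs. It respects composition and identities by naturality of the previous $\pi$.

*If every $F_x$ is contractible, then $\pi:E_n(X,F)\to X$ is a trivial fibration.* This is clear for $n=0$. For $n>0$, the map is surjective on objects because each $F_x$ is nonempty. It is a trivial fibration on homs by induction, because each $F_x(vf,u)$ is contractible.

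**Step 3. One computation.**

Let $G$ be an abelian group. For $n\ge1$, let $K_n=(B^nG,B^{n-1}G)$ be the representable module of the one-object ω-category $B^nG$. The action is addition, and $K_n$ is an abelian group object in $\mathbf{Mod}$. We claim that, as abelian group objects,
$$E_{n+1}K_n=B^{n-1}\widetilde G,\qquad\text{with }\ \pi=B^{n-1}d.\tag{4}$$

For $n=1$, the objects of $E_2K_1$ form the group $G$. The hom from $u$ to $v$ is $E_1(G,F^{u,v})$. Here $G$ is discrete, and $F^{u,v}_f$ is a point if $v+f=u$ and is empty otherwise. So this hom is a single point, lying over $u-v$. This is (4) for $n=1$.

For $n\geq2$, the enriched category $DK_n$ has one object. Its hom is $K_{n-1}$, and its composition is addition, since $\beta\bullet\alpha=\alpha+\beta$. Hence $E_{n+1}K_n=B(E_nK_{n-1})$, compatibly with addition and with $\pi$. So (4) follows by induction.

**Step 4. Every cocycle is a coboundary.**

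Let $n\ge1$, and let $c:\lambda_nQ\to G$ satisfy $c\partial=0$. By (1), $c$ is an ω-functor $Q\to B^nG$. It induces a morphism of representable modules $(Q,Q(-,z))\to K_n$. By (4) and naturality of $\pi$, we get a commutative square
$$
\begin{array}{ccc}
E_{n+1}\big(Q,Q(-,z)\big)&\longrightarrow&B^{n-1}\widetilde G\\[2pt]
{\scriptstyle\pi}\big\downarrow&&\big\downarrow{\scriptstyle B^{n-1}d}\\[2pt]
Q&\xrightarrow{\ \ c\ \ }&B^nG .
\end{array}
$$
The left map is a trivial fibration by Step 2, so it has a section because $Q$ is cofibrant. Thus $c$ factors through $B^{n-1}d$. This means that $c=-b\partial$ for some $b:\lambda_{n-1}Q\to G$. In particular, $c$ vanishes on cycles.

Taking for $c$ the quotient map $\lambda_nQ\to\lambda_nQ/\partial\lambda_{n+1}Q$ gives $H_n(\lambda Q)=0$. Finally, every object has an arrow to $z$, so the augmentation induces $H_0(\lambda Q)\cong\mathbb Z$. ∎

## 5. Proof of the theorem

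Let $p:P\to A$ be a polygraphic resolution and $\sigma$ a section of $Np$. We compare two projective resolutions of the constant diagram $\mathbb Z$ in $\mathbf{Ab}^A$.

The first is $\lambda(P/{-})$. By Lemma 1, its terms are projective and each $P/a$ is cofibrant. Choose an object $y$ of $P$ over $a$. By (2), the hom of $P/a$ from $(x,q)$ to $(y,1_a)$ is $P(x,y)_q$. This is a fibre of the trivial fibration $P(x,y)\to A(px,a)$, so it is contractible. By Lemma 2, $\lambda(P/a)$ is a resolution of $\mathbb Z$.

The second is the normalized bar resolution $\kappa N(A/{-})$. In degree $n$ it is the projective object
$$\bigoplus_{a_0\to\cdots\to a_n}\mathbb Z[A(a_n,-)],$$
where the sum is over the nondegenerate $n$-simplices of $NA$. It resolves $\mathbb Z$ because each $A/a$ has a terminal object. Each summand has colimit $\mathbb Z$, so the projections induce $\operatorname{colim}_a\kappa N(A/a)\cong\kappa NA$.

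Since $N$ preserves pullbacks, $\sigma$ pulls back to maps $\sigma_a:N(A/a)\to N(P/a)$, natural in $a$. We obtain a chain map
$$\Phi:\kappa N(A/{-})\to\lambda(P/{-}),\qquad \Phi_a=\varepsilon_{P/a}\circ\kappa\sigma_a .$$
It sends vertices to objects, so it commutes with the augmentations. An augmentation-preserving map between projective resolutions of the same object is a chain homotopy equivalence [We, Theorem 2.2.6]. So $\Phi$ is a chain homotopy equivalence, and so is its image under the additive functor $\operatorname{colim}_A$.

By naturality of $\varepsilon$ along the projections $P/a\to P$, that image is $\varepsilon_P\circ\kappa\sigma:\kappa NA\to\lambda P$. ∎

## 6. Coefficients

Let $M:A^{\mathrm{op}}\to\mathbf{Ab}$ be any functor. In [GM], $H^{\mathrm{pol}}_*(A,M)$ is defined as the homology of a complex $C(P,M)$. In degree $n$ this is $\bigoplus_{\xi\in P_n}M(pt_0\xi)$ modulo the relations
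$$(\eta*_0\xi,m)=(\eta,m)+(\xi,M(g)m),\qquad(\eta*_k\xi,m)=(\eta,m)+(\xi,m)\quad(0<k<n),$$
where $g$ is the arrow of $A$ under $\eta$. The differential is target minus source, except that in degree $1$ the source term has coefficient $M(p\xi)m$.

**Corollary.** *For every $M$, there is an isomorphism $H_*(A,M)\cong H_*^{\mathrm{pol}}(A,M)$, induced by sending $(s,m)$, for a simplex $s$ of $NA$, to $(\text{top cell of }\sigma s,\ m)$.*

*Proof.* The $n$-cells of $P/{-}$ form the coproduct of the representables $A(pt_0\xi,-)$ over $\xi\in P_n$. Its $k$-composable pairs likewise form a coproduct of representables, indexed by the $k$-composable pairs of $P$. So tensoring the defining presentation of $\lambda_n(P/{-})$ with $M$ gives the presentation above, with the same differential. Thus $M\otimes_A\lambda(P/{-})=C(P,M)$.

The complex $M\otimes_A\kappa N(A/{-})$ is the standard normalized complex computing $H_*(A,M)$. The stated map is $M\otimes_A\Phi$, which is a chain homotopy equivalence because $\Phi$ is. ∎

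The comparison theorem of [GM] is stated only for functors $M$ that invert every arrow. For monoids, the abstract isomorphism with general coefficients is implicit in [LM].

## References

[BG] M. Buckley, R. Garner, *Orientals and cubes, inductively*, arXiv:1509.00618.

[G1] L. Guetta, *Homology of categories via polygraphic resolutions*, arXiv:2003.10734.

[G2] L. Guetta, *Polygraphs and discrete Conduché ω-functors*, arXiv:1812.05332.

[G3] L. Guetta, *Homology of strict ω-categories*, PhD thesis, Université de Paris, 2021, arXiv:2104.12662.

[GM] L. Guetta, G. Maltsiniotis, *Homologie polygraphique des systèmes locaux*, arXiv:2309.10466.

[LM] Y. Lafont, F. Métayer, *Polygraphic resolutions and homology of monoids*, J. Pure Appl. Algebra 213 (2009), 947–968.

[LMW] Y. Lafont, F. Métayer, K. Worytkiewicz, *A folk model structure on omega-cat*, Adv. Math. 224 (2010), 1183–1231.

[Ma] G. Maltsiniotis, *La théorie de l'homotopie de Grothendieck*, Astérisque 301 (2005).

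[Me] F. Métayer, *Resolutions by polygraphs*, Theory Appl. Categ. 11 (2003), 148–184.

[Ste] R. Steiner, *Omega-categories and chain complexes*, Homology Homotopy Appl. 6 (2004), 175–200.

[Str] R. Street, *The algebra of oriented simplexes*, J. Pure Appl. Algebra 49 (1987), 283–335.

[Wa] M. A. Warren, *Homotopy theoretic aspects of constructive type theory*, PhD thesis, Carnegie Mellon University, 2008.

[We] C. Weibel, *An introduction to homological algebra*, Cambridge University Press, 1994.
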